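# The number of principal curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** A principal curve is a curve each of whose points is the mean of the mass that projects onto it. Hastie and Stuetzle asked in 1989 how many such curves a distribution has and what their properties are. We study this question for noisy observations of a smooth closed curve in $\mathbb R^D$. For smooth, bounded, isotropic noise of size $\sigma$, we show that there are at least $c/\sigma$ simple closed principal curves when $D=2$, and at least $c/\sigma^2$ when $D\ge3$. For Gaussian noise the same bounds hold with $\sigma\log(1/\sigma)$ in place of $\sigma$. The result holds for every hidden curve and every small $\sigma$, and it survives small changes of the density. The curves oscillate around the hidden curve. For bounded noise their bias can be of order $\sigma$, and their lengths need not converge to its length.

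*Key words and phrases.* Principal curves, self-consistency, ridges, manifold learning.

## 1. Introduction

A point cloud is often summarized by a curve that passes through its middle. Hastie and Stuetzle (1989) made this precise by calling a curve *principal* if each of its points is the average of all the observations that project there. They asked which distributions have principal curves, how many a given distribution has, and what their properties are. These questions matter for inference, since a curve that is far from unique is not a well-defined target for estimation. To our knowledge, the published answers concern only special distributions with a great deal of symmetry.

We consider the model that motivates the definition, in which a point on a hidden curve $M$ is observed with additive noise of size $\sigma$. For a circle of radius $\rho$, Hastie and Stuetzle found a principal circle of radius about $\rho+\sigma^2/(2\rho)$. This suggests that a principal curve near $M$ is a copy of $M$ with a bias of order $\sigma^2$. We show that, for every closed $M$, there are many principal curves of a quite different kind.

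Our starting point is the surrogate theorem of Genovese, Perone-Pacifico, Verdinelli and Wasserman (2014). They cut a neighborhood of $M$ into normal fibers and show that, on each fiber, the blurred density is nearly a fixed profile times a slowly varying weight. A condition imposed fiber by fiber, namely that the projected gradient vanish, then defines a ridge that is close to $M$ in position and in topology. We apply this expansion to the mean on each fiber. The new feature is that the fibers now belong to the unknown curve and tilt with it, so the condition becomes a differential equation.

**Example.** Let $M$ be a line in the plane with constant weight. The condition for the graph of $\sigma f$ turns out to be
$$\sigma^2f''=-\frac{1+(\sigma f')^2}{1+f^2}\,f .$$
A solution of amplitude $\delta$ has wavelength $2\pi\sigma(1+\delta^2/4+O(\delta^4))$. As the amplitude grows from $0$ to $\delta$, the number of waves in a stretch of length $L$ drops by about $L\delta^2/(8\pi\sigma)$. If the line is bent into a loop, one may hope for a closed solution each time this number passes an integer. The difficulty is that the amplitude must also return exactly to its initial value, and on a general loop no symmetry forces this.

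Let $\ell=\min\{D-1,2\}$. Informally, our results are as follows (Theorem 6 and Corollary 7).

- *Multiplicity.* There are at least $c\sigma^{-\ell}$ principal curves for bounded noise, and at least $c(\sigma\log(1/\sigma))^{-\ell}$ for Gaussian noise. Each is simple, closed and isotopic to $M$.
- *Existence.* At every small noise level, there is a principal curve within $O(\sigma^{3/2})$ of $M$.
- *Shape.* For bounded noise, every order of bias from $\sigma^{3/2}$ to $\sigma$ occurs. At the upper end, the length exceeds that of $M$ by a fixed amount.
- *Stability.* The same conclusions hold on a weighted $C^1$ neighborhood of the density.

The counts are lower bounds, and no finite upper bound holds over this model. We do not treat arbitrary distributions or hidden curves with endpoints.

*Related work.* The closest work is by Duchamp and Stuetzle (1996a, 1996b). They derived a differential equation for planar principal curves, found several solutions, including oscillating ones, for uniform distributions on rectangles and annuli, and showed that principal curves are saddle points of the mean squared distance. Beinert et al. (2021) extended the equation to $\mathbb R^D$ and computed examples for uniform distributions; see also Delicado (2001). The lack of a general theory has led to many other definitions, such as those of Tibshirani (1992), Kégl et al. (2000), Ozertem and Erdogmus (2011), Gerber and Whitaker (2013) and Hallin, Nordhausen and Radojicic (2026). Length-constrained minimizers always exist, but they are not self-consistent when the constraint is active [Delattre and Fischer (2020)].

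Linearizing the equation above gives $\sigma^2f''+f=0$, which on a loop is degenerate along a sequence $\sigma\to0$. In related geometric problems such resonant values are excluded [Mahmoudi, Mazzeo and Pacard (2006)]. We use the nonlinearity instead, and borrow two ideas from mechanics. One is averaging [Arnold, Kozlov and Neishtadt (2006)]. The other is to close an orbit by first matching its phase and then maximizing a function over the remaining parameters [Birkhoff and Lewis (1934), Moser (1977), Weinstein (1978)]. Our equation also has a nonlocal term, which comes from observations that are equally close to two parts of the curve.

The letters $c,C,c_0,C_0,\ldots$ denote positive constants that depend only on the hidden curve, the sampling density and the noise density. The same applies to the constants in $O(\cdot)$ and $\asymp$.

## 2. Model and principal curves

### 2.1. Definition of principal curves

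Let $X\in\mathbb R^D$, $D\ge2$, have a density $p$ and finite second moments. Let $\Gamma$ be a simple closed $C^2$ curve. The function $d(\cdot,\Gamma)^2$ is differentiable almost everywhere, so almost every $x$ has a unique nearest point $\pi_\Gamma(x)\in\Gamma$.

*Definition.* $\Gamma$ is a *principal curve* of $p$ if $\mathbb E[X\mid\pi_\Gamma(X)]=\pi_\Gamma(X)$ almost surely.

Hastie and Stuetzle take their curves to be $C^\infty$. Ours will be $C^\infty$ in the unperturbed model with bounded noise. In the other cases we prove only that they are $C^2$.

### 2.2. Assumptions

*Assumption (A0) hidden curve.* $M$ is a simple closed $C^\infty$ curve of length $L$, with arclength parameterization $\gamma_0$. The point $Z\in M$ has a positive $C^\infty$ density $w$ with respect to arclength.

*Assumption (A1) noise.* The vector $\varepsilon$ is independent of $Z$ and has covariance $I_D$. Its density $\phi$ is a spherically symmetric Schwartz function.

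The density of $Z+\sigma\varepsilon$ is
$$p_\sigma(x)=\sigma^{-D}\int_0^L\phi\Big(\frac{x-\gamma_0(s)}{\sigma}\Big)w(s)\,ds .$$

*Assumption (A2) effective radius.* The number $K=K_\sigma\ge1$ satisfies
$$(1+|x|)^{D+4}\big(\phi(x)+|\nabla\phi(x)|\big)\le\sigma^{D+6}\qquad\text{for }|x|\ge K .$$

*Assumption (A3) perturbation.* The density $p$ is $C^1$ and, for all $x$,
$$(1+|x|)^{D+4}\big(|p-p_\sigma|+\sigma|\nabla p-\nabla p_\sigma|\big)(x)\le\sigma^6 .$$

Condition (A2) only defines $K$. For small $\sigma$, we can always take $K=\sigma^{-1/4}$. For Gaussian noise we can take $K=C\sqrt{\log(1/\sigma)}$. For bounded noise we take a constant $K$ such that $\phi(x)=0$ for $|x|\ge K$. The main case of (A3) is $p=p_\sigma$.

## 3. Technical background

### 3.1. Reach and frames

Let $m=D-1$ and $r_0=\mathsf{reach}(M)/4$. By Theorem 4.18 of Federer (1959), the component of $x'-x$ normal to $M$ at $x$ has length at most $|x'-x|^2/(8r_0)$ for all $x,x'\in M$. Hence, if $t$ is normal at $x$ and $|t|\le2r_0$,
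$$|x+t-x'|^2\ge|t|^2+\tfrac12|x-x'|^2. \tag{1}$$

Let $T=\gamma_0'$. We use a parallel normal frame [Bishop (1975)]. This is a family of linear isometries $e(s)$ from $\mathbb R^m$ onto the normal spaces, with
$$T'=e\kappa,\qquad e'\nu=-(\kappa\cdot\nu)T,$$
where $\kappa(s)\in\mathbb R^m$ is the curvature vector. After one circuit, $e(s+L)=e(s)R^{-1}$ for some $R\in SO(m)$. Call $f:\mathbb R\to\mathbb R^m$ *closed* if $f(s+L)=Rf(s)$. For example, $\kappa$ is closed.

For a closed $C^2$ function $f$, let $\Gamma_f$ be the curve $\gamma_f=\gamma_0+\sigma ef$, and put
$$P=\sigma f',\qquad Q=\sigma^2f'',\qquad \|f\|_\sigma=\sup_s\max\{|f|,|P|,|Q|\}.$$
Both $\sigma$ and $\|f\|_\sigma$ will always be small. Then $\Gamma_f$ is a simple closed curve isotopic to $M$, and its Hausdorff distance from $M$ is
$$\mathsf{Haus}(\Gamma_f,M)=\sigma\max|f|. \tag{2}$$

### 3.2. Fibers

We have $\gamma_f'=\rho T+eP$, where $\rho=1-\sigma\kappa\cdot f$. So the normal vectors to $\Gamma_f$ at $\gamma_f(s)$ are
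$$t_s(\nu)=e\nu-\rho^{-1}(P\cdot\nu)T,\qquad\nu\in\mathbb R^m .$$
The *fiber* $V_s$ is the set of $\nu$ for which $\gamma_f(s)$ is a nearest point of $\Gamma_f$ to $x(s,\nu)=\gamma_f(s)+t_s(\nu)$. Define
$$\mathcal J=\frac{|\gamma_f'|^2-t_s(\nu)\cdot\gamma_f''}{\rho},\qquad
\mathcal E[f](s)=\frac1\sigma\int_{V_s}\nu\,\mathcal J\,p(x(s,\nu))\,d\nu,\qquad
\Phi(f)=\frac{\mathbb E\,d(X,\Gamma_f)^2}{2\sigma^2}.$$
The next lemma restates, in these coordinates, the variational characterization of Hastie and Stuetzle (1989).

**Lemma 1.** *The curve $\Gamma_f$ is principal if and only if $\mathcal E[f]=0$ almost everywhere. For every closed $C^2$ function $g$,*
$$\frac{d}{du}\Phi(f+ug)\Big|_{u=0}=-\int_0^L\mathcal E[f]\cdot g\,ds .$$

*Proof.* The linear map $t_s$ multiplies volume by $|\gamma_f'|/\rho$. Since $t_s\cdot\gamma_f'=0$, the component of $\partial_sx$ along the unit tangent of $\Gamma_f$ is $(|\gamma_f'|^2-t_s\cdot\gamma_f'')/|\gamma_f'|$. This is nonnegative on $V_s$, by the second-order condition for a nearest point. So $\mathcal J$ is the Jacobian of $x(s,\nu)$ there.

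Almost every $x$ comes from exactly one pair with $s\in[0,L)$ and $\nu\in V_s$. By the area formula, the coordinates $(s,\nu)$ of $X$ have density $\mathcal Jp$. The first claim follows because $X-\pi_{\Gamma_f}(X)=t_s(\nu)$ and $t_s$ is injective.

If $x$ has a unique nearest point, the derivative of $d(x,\Gamma_{f+ug})^2$ at $u=0$ is $-2\sigma\nu\cdot g(s)$. Dominated convergence gives the second claim. $\square$

## 4. Properties of the self-consistency equation

### 4.1. Expansion along fibers

**Lemma 2.** *There is a $c_1>0$ such that, if $\sigma\le c_1/K$, then on $\mathcal U=\{f:\|f\|_\sigma<c_1/K\}$,*
$$\mathcal E[f]=-\Sigma(\sigma,s,f,P)\,\big(Q-G(\sigma,s,f,P)-\mathcal T[f]\big), \tag{3}$$
*where the terms have the following properties.*

1. *The matrix $\Sigma$ and the vector $G$ are $C^\infty$ for $0\le\sigma\le c_1$ and $|f|,|P|\le c_1$. Also, $\Sigma=w(I+ff^T)+O(\sigma)$ and $G(\sigma,s+L,Rf,RP)=RG(\sigma,s,f,P)$.*
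2. *With smooth coefficients,*
$$G=-\frac{1+|P|^2}{1+|f|^2}f+\sigma\frac{w'}{w}G_1(f,P)+\sigma G_2(f,P)\kappa+\sigma^2G_3(\sigma,s,f,P).$$
*The maps $G_1(f,P)$ and $G_2(f,P)\kappa$ commute with the action of the orthogonal group on $(f,P,\kappa)$. In particular, $G_1$ is odd and $G_2$ is even. The linear part of $G_1$ is $-P$, and $G_2(0,0)=-I/2$.*
3. *The function $\mathcal T[f]$ is continuous and closed, and*
$$\|\mathcal T[f]\|_\infty\le C\sigma^3,\qquad\|\mathcal T[f]-\mathcal T[\tilde f]\|_\infty\le C\sigma^3\|f-\tilde f\|_\sigma .$$
4. *If the noise is bounded and $p=p_\sigma$, then $\mathcal T=0$.*

The proof is in the Appendix. Lemmas 1 and 2 show that $\Phi$ is continuously differentiable on $\mathcal U$.

The term $\mathcal T$ is nonlocal. For the rest of this section we replace it by a given continuous closed function $r$, and study
$$\sigma^2f''=G(\sigma,s,f,\sigma f')+r(s),\qquad\|r\|_\infty\le\sigma^2. \tag{4}$$
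Solutions of (4) need not be closed. We call $f(s)-iP(s)\in\mathbb C^m$ the *state* at $s$. The dot product on $\mathbb C^m$ is bilinear.

### 4.2. The leading term

The leading part of (4) can be solved exactly. Let
$$\Lambda=\sqrt{1+|f|^2},\qquad v=(I+ff^T)^{1/2}P,\qquad B=vf^T-fv^T .$$
Keep only the first term of $G$. This is a central force, so the motion stays in a plane and has constant angular momentum $j$. Use polar coordinates $(\varrho,\varphi)$ for $f$, and let a dot denote $\Lambda\sigma\,d/ds$. Then $v$ has radial and angular components $\dot\varrho$ and $j/\varrho$, and substitution gives
$$\ddot\varrho=\frac{j^2}{\varrho^3}-\varrho,\qquad\dot\varphi=\frac{\Lambda j}{\varrho^2}=\frac{j}{\varrho^2}+\frac{j}{1+\Lambda}.$$
These are the equations of the harmonic oscillator $\dot f=v$, $\dot v=-f$, with an extra rotation at rate $j/(1+\Lambda)$. The matrix $B$ is $j$ times the quarter turn of the plane. Hence $z=f-iv$ satisfies $\sigma z'=X_0(z)$, where
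$$X_0(z)=\frac1\Lambda\Big(iz+\frac{Bz}{1+\Lambda}\Big). \tag{5}$$
By continuity this also holds where $f=0$. When $m=1$ we have $B=0$.

For the full equation we recenter and put $z=f+\sigma\kappa/2-iv$. Then (4) becomes
$$z'=\frac1\sigma X_0(z)+\frac{w'}wX_1(z)+X_2(z)\kappa+\sigma X_3(\sigma,s,z)+\frac1\sigma X_4(\sigma,s,z)\,r, \tag{6}$$
with smooth coefficients. The fields $X_1$ and $X_2\kappa$ inherit the symmetry in part 2 of Lemma 2. Thus $X_1$ is odd, with linear part $(\bar z-z)/2$, and $X_2$ is even. Moreover $X_2(0)=0$, since the term $i\kappa/2$ that comes from $G_2$ is canceled by the term $-DX_0(0)\kappa/2$ that comes from recentering.

The orbits of (5) are slowly turning ellipses. We now introduce coordinates adapted to them. If $m\ge2$, let
$$\mathcal K=\{y=(\theta,n):\ \theta\in\mathbb R/2\pi\mathbb Z,\ \ n=u_1-iu_2,\ \ u_1,u_2\in\mathbb R^m\text{ orthonormal}\}.$$
Give $\mathcal K$ the metric induced from $(\mathbb R/2\pi\mathbb Z)\times\mathbb C^m$. Orthogonal matrices act on $\mathcal K$ through $n$. The $\ell$-dimensional torus also acts by isometries, and we write this action as
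$$e^{t\cdot\partial}(\theta,n)=(\theta+t_1,e^{it_2}n),$$
with generators $\partial=(\partial_1,\partial_2)$. Let $\Pi=\operatorname{span}(u_1,u_2)$. The tangent space of $\mathcal K$ is the orthogonal sum of the torus directions and the *out-of-plane* directions $\dot n\in\Pi^\perp\otimes\mathbb C$.

The semi-axes $A=(A_1,A_2)$ will range over a fixed relatively compact open subset $\mathcal A$ of $\{A_1>A_2>0\}$.

If $m=1$, then $\mathcal K$ is the circle of angles $\theta$ and $A=A_1>0$. In that case we set $u_1=1$ and $A_2=0$, and drop all second components below.

**Lemma 3.** *There is a map $\mathcal Z(\delta,A,y)\in\mathbb C^m$, smooth up to $\delta=0$, with the following properties for small $\delta$.*

1. *$\mathcal Z(\delta,\cdot)$ is a local diffeomorphism that is at most two-to-one, and $\mathcal Z(0,A,y)=e^{i\theta}(A_1u_1-iA_2u_2)$.*
2. *Adding $\pi$ to $\theta$ changes the sign of $\mathcal Z$. If $m\ge2$, then $\mathcal Z$ commutes with orthogonal matrices.*
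3. *In the coordinates $z=\delta\mathcal Z$, the field $X_0$ is $\Omega\cdot\partial$. Here $\Omega=(1,0)+\delta^2\Omega^*(\delta,A)$, the function $\Omega^*$ is smooth, and*
$$\Omega^*(0,A)=\big(-\tfrac14(A_1^2+A_2^2),\ \tfrac12A_1A_2\big).$$

*Proof.* Write $z=e^{i\alpha}(a_1u_1-ia_2u_2)$ with $a=\delta A$. The identity $z\cdot z=e^{2i\alpha}(a_1^2-a_2^2)$ determines $\alpha$ modulo $\pi$. The real and imaginary parts of $e^{-i\alpha}z$ then determine the other coordinates smoothly. So this parameterization is a local diffeomorphism and is at most two-to-one.

We have $Bn=ia_1a_2n$ and $\Lambda^2=1+a_1^2\cos^2\alpha+a_2^2\sin^2\alpha$. Under $X_0$, the vector $a$ is constant, $\alpha$ has speed $1/\Lambda$, and the phase of $n$ has speed $a_1a_2/(\Lambda(1+\Lambda))$. Let $\langle\cdot\rangle$ denote the average over $\alpha$, and set
$$\Omega_1=\frac1{\langle\Lambda\rangle},\qquad\Omega_2=\Omega_1\Big\langle\frac{a_1a_2}{1+\Lambda}\Big\rangle,\qquad
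\theta=\Omega_1\int_0^\alpha\Lambda,\qquad\psi=\int_0^\alpha\Big(\frac{a_1a_2}{1+\Lambda}-\Omega_2\Lambda\Big).$$
Both $\theta-\alpha$ and $\psi$ are $\pi$-periodic in $\alpha$ and are $O(\delta^2)$. Take $(\theta,e^{-i\psi}n)$ as the new coordinates on $\mathcal K$. Their phases have the constant speeds $\Omega_1$ and $\Omega_2$. Expanding $\Lambda$ in $\delta$ gives the formula for $\Omega^*(0,A)$. $\square$

### 4.3. Averaging

**Lemma 4.** *Let $\delta$ be small and $\sigma\le\delta^2$. There are local diffeomorphisms $\Xi_s:\mathcal A\times\mathcal K\to\mathbb C^m$, at most two-to-one and independent of $r$, such that*
$$\Xi_{s+L}(A,Ry)=R\,\Xi_s(A,y),\qquad\Xi_s=\delta\mathcal Z(0,\cdot)+O(\delta^2)\ \text{ in }C^1 .$$
*When the state is written as $\Xi_s(A,y)$, equation (4) becomes*
$$A'=\frac{w'}wb(\delta,A)+E_1,\qquad y'=\Big(\frac{\Omega}{\sigma}+\frac{w'}wb^*(\delta,A)\Big)\cdot\partial+E_2. \tag{7}$$
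*Here $b$ and $b^*$ are smooth and $b(0,A)=-A/2$. The error $E=(E_1,E_2)$ is $O(\sigma/\delta)$ in $C^1(\mathcal A\times\mathcal K)$, uniformly in $s$ and $r$. Replacing $r$ by $\tilde r$ changes it by at most $C\|r-\tilde r\|_\infty/(\sigma\delta)$.*

*Proof.* We work on a slightly larger set than $\mathcal A$. Pull (6) back by $z=\delta\mathcal Z$. Since $X_1(0)=0$ and $X_2(0)=0$, the second and third terms give a field
$$Y=\frac{w'}wY_1+Y_2\kappa$$
whose derivatives are bounded uniformly in $\delta$. The last two terms satisfy the bounds claimed for $E$. Expand $Y$ in Fourier modes $k\in\mathbb Z^\ell$ under the torus action.

We first find which modes occur. Suppose $m\ge2$, and fix a point $(A,y)$. The orthogonal map that is $I$ on $\Pi$ and $-I$ on $\Pi^\perp$ fixes this point and reverses the out-of-plane directions. Hence $Y_1$ has no out-of-plane component.

Let $U_t$ be the rotation of $\Pi$ with $U_tn=e^{it}n$, extended by the identity on $\Pi^\perp$. The map $e^{-t\partial_2}U_t$ fixes our point. Its differential $D_t$ multiplies out-of-plane vectors by $e^{-it}$ and fixes the other directions. By symmetry, the pullbacks of $Y_1$ and $Y_2\kappa$ under $e^{t\partial_2}$, evaluated at our point, are $D_tY_1=Y_1$ and $D_tY_2U_t^{-1}\kappa$. So $Y_1$ has only modes with $k_2=0$, and $Y_2\kappa$ has only modes with $|k_2|\le2$.

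For every $m$, the field $Y_2\kappa$ has only odd $k_1$, because $X_2$ is even. Thus every nonzero mode of $Y$ has $k_1\ne0$, and satisfies $|k\cdot\Omega|\ge1/2$ for small $\delta$.

The zero mode is $\bar Y=(w'/w)\bar Y_1$. The torus and the orthogonal group together act transitively on $\mathcal K$, so $\bar Y_1$ has components $b(\delta,A)$ and $b^*(\delta,A)\cdot\partial$. At $\delta=0$ it is the phase average of the field $(\bar z-z)/2$, which is $-z/2$. Hence $b(0,A)=-A/2$.

Next we solve $[\Omega\cdot\partial,W]=Y-\bar Y$ for a field $W=W(s)$ with the same nonzero modes. On mode $k$, the left side is
$$i(k\cdot\Omega)W^{(k)}-\big(D_A\Omega\;W_A^{(k)}\big)\cdot\partial,$$
where $W_A$ is the $A$-component. This system is triangular: we solve first for the $A$-component and then for the rest. Since $Y$ is smooth and the divisors are bounded below, $W$ is smooth with uniformly bounded derivatives. By uniqueness, $W(s+L)$ is the image of $W(s)$ under $R$.

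Change variables by the time-$\sigma$ flow of $W(s)$. The field $\sigma^{-1}\Omega\cdot\partial+Y$ becomes
$$\sigma^{-1}\Omega\cdot\partial+[W,\Omega\cdot\partial]+Y+O(\sigma)=\sigma^{-1}\Omega\cdot\partial+\bar Y+O(\sigma)$$
in $C^1$. The dependence of $W$ on $s$ is included in the $O(\sigma)$ term. Let $\Xi_s$ be the composition of this flow, the map $\delta\mathcal Z$, and the map $z\mapsto f-iP$. It has the stated properties. $\square$

### 4.4. The return map

From now on we put
$$\eta=\sigma/\delta^2,\qquad\beta=\delta+\eta,$$
and assume that $\beta$ is below a small constant. Let $\mathcal B$ be a small closed ball around $(2,1)$, or around $2$ if $m=1$. Choose $\mathcal A$ to contain $(w(0)/w(s))^{1/2}\mathcal B$ for all $s$.

For $A_0\in\mathcal B$, let $\bar A(s)$ be the image of $A_0$ under the flow of $b(\delta,\cdot)$ for time $\log(w(s)/w(0))$. It solves the first equation of (7) with $E=0$, and $\bar A(L)=A_0$. The accumulated phase is
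$$\Theta(s)=\int_0^s\Big(\frac{\Omega(\delta,\bar A)}\sigma+\frac{w'}wb^*(\delta,\bar A)\Big).$$
Since $\bar A$ is a function of $\log w$, the second term integrates to zero around the loop. Therefore
$$\Theta(L)=\frac L\sigma(1,0)+\frac{\mathcal W(\delta,A_0)}\eta,\qquad\mathcal W(\delta,A_0)=\int_0^L\Omega^*(\delta,\bar A(s))\,ds. \tag{8}$$

If $m\ge2$, the matrix $R\in SO(m)$ acts as a rotation on some plane. So we may fix $\vartheta$ such that $Rn=e^{i\vartheta}n$ for some $(\theta,n)\in\mathcal K$. Define the isometry
$$\iota(\theta,n)=(\theta,e^{i\vartheta}R^{-1}n).$$
If $m=1$, let $\iota$ be the identity. In both cases $\iota$ has a fixed point. Call $A_0\in\mathcal B$ *tuned* if $\Theta(L)\equiv(0,\vartheta)$ modulo $2\pi\mathbb Z^\ell$.

**Lemma 5.** *For small $\beta$ the following hold.*

1. *There are at least $c\eta^{-\ell}$ tuned points, and they are $c\eta$-separated.*
2. *Let $A_0$ be tuned and $|J|\le1$. The solution of (7) that starts at $(A_0+\eta J,y)$ exists on $[0,2L]$. Write its value at $L$ as $(A_0+\eta J_1,Ry_1)$. Then the map $\mathcal P(J,y)=(J_1,y_1)$ is within $O(\beta)$, in $C^1$, of*
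$$\mathcal P_0(J,y)=\big(J,\ \iota\,e^{(SJ)\cdot\partial}y\big),$$
*where $S$ is an $\ell\times\ell$ matrix with $\|S\|+\|S^{-1}\|\le C$.*
3. *The state along this solution is $C\delta$-Lipschitz in $(J,y)$. Both the state and $\mathcal P$ are $C\sigma^{-2}$-Lipschitz in $r$.*

*Proof.* 1. At $\delta=0$ we have $\bar A(s)=(w(0)/w(s))^{1/2}A_0$. So $\mathcal W(0,\cdot)$ is a positive multiple of $\Omega^*(0,\cdot)$. The Jacobian determinant of $\Omega^*(0,\cdot)$ is $(A_2^2-A_1^2)/4$ if $\ell=2$, and $-A_1/2$ if $\ell=1$. Neither vanishes. Thus, for small $\mathcal B$ and $\delta$, the map $\mathcal W(\delta,\cdot)$ is uniformly bi-Lipschitz on $\mathcal B$, and its image contains a fixed ball. By (8), the tuned points are the preimages of a translate of $2\pi\eta\mathbb Z^\ell$.

2. Substitute $A=\bar A(s)+\eta J(s)$ and $y=e^{\Theta(s)\cdot\partial}\hat y(s)$ in (7). We have $\delta^2\eta/\sigma=1$ and $E/\eta=O(\delta)$. Taylor expansion gives, in $C^1$ for bounded $J$,
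$$J'=\frac{w'}wD_Ab(\delta,\bar A)J+O(\beta),\qquad\hat y'=\big(D_A\Omega^*(\delta,\bar A)J\big)\cdot\partial+O(\beta). \tag{9}$$
All coefficients are now bounded. Without the error terms, $J(s)=D_{A_0}\bar A(s)\,J(0)$. In that case $J(L)=J(0)$, and $\hat y$ advances by the phase $SJ(0)$, where $S=D_{A_0}\mathcal W$. Gronwall's inequality, applied to (9) and to its variational equation, gives the claim.

3. A change of $r$ changes the right sides of (9) by at most
$$C\|r-\tilde r\|_\infty/(\sigma\delta\eta)\le C\sigma^{-2}\|r-\tilde r\|_\infty .$$
Apply Gronwall's inequality again, and use $\|D\Xi_s\|\le C\delta$. $\square$

## 5. Counting principal curves

**Theorem 6.** *Assume (A0)–(A3). There are constants $c_0$ and $C_0$ such that, whenever*
$$C_0\sqrt\sigma\le\delta\le c_0/K,$$
*the density $p$ has at least $c(\delta^2/\sigma)^\ell$ distinct principal curves $\Gamma$ with the following properties.*

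1. *$\Gamma$ is a simple closed $C^2$ curve isotopic to $M$. It is $C^\infty$ if the noise is bounded and $p=p_\sigma$.*
2. *$\mathsf{Haus}(\Gamma,M)\asymp\sigma\delta$.*
3. *$\operatorname{length}(\Gamma)-L\asymp\delta^2$.*

**Remark.** There is no matching upper bound on the number of curves. Take $D=2$, $M$ a circle, $w$ constant and $p=p_\sigma$. The curves of the theorem are not concentric circles, so their rotations give a continuum of principal curves.

*Proof of Theorem 6.* By the choice of $c_0$ and $C_0$, we can make $\beta$, $K\delta$ and $K\sigma$ as small as we need. Fix a tuned point $A_0$. We will construct one principal curve from it.

Let $\mathcal N$ be the fixed point set of $\iota$. Since $\iota$ is an isometry, $\mathcal N$ is a compact submanifold without boundary, with $T_\xi\mathcal N=\ker(d\iota-I)$. It is nonempty. For $\xi\in\mathcal N$ there is an orthogonal decomposition
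$$T_\xi\mathcal K=\operatorname{span}(\partial)\oplus H_\xi\oplus N_\xi,\qquad H_\xi=\{\dot n\in\Pi^\perp\otimes\mathbb C:R\dot n=e^{i\vartheta}\dot n\}.$$
The first two summands form $T_\xi\mathcal N$, and $d\iota-I$ is invertible on $N_\xi$. If $m\le2$, then $H_\xi=N_\xi=0$.

(1) *Matching the phase.* For $\xi\in\mathcal N$ and small $J\in\mathbb R^\ell$ and $q\in N_\xi$, let
$$(J_1,y_1)=\mathcal P(J,\exp_\xi q),\qquad\mu=\exp_\xi^{-1}y_1-q .$$
We require that $\mu\in H_\xi$. For the map $\mathcal P_0$, we have $\mu=0$ at $(J,q)=0$ for every $\xi$. The derivative of $\mu$ there is
$$(J,q)\mapsto(SJ)\cdot\partial+(d\iota-I)q,$$
which is an isomorphism onto $H_\xi^\perp$ with uniformly bounded inverse.

By Lemma 5 and the implicit function theorem, the requirement has a unique small solution $(J,q)(\xi,r)$. This solution and its derivative in $\xi$ are $O(\beta)$, and it is $C\sigma^{-2}$-Lipschitz in $r$.

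(2) *Closing the curve.* Let $f$ solve (4) with initial state $\Xi_0(A_0+\eta J,\exp_\xi q)$. The function $f^+(s)=R^{-1}f(s+L)$ also solves (4), and its initial state is $\Xi_0(A_0+\eta J_1,y_1)$. Fix a smooth function $\chi:\mathbb R\to[0,1]$ that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. Put
$$d(s)=\chi(2s/\sigma)\,\big(f^+(s)-f(s)\big),\qquad f_{\xi,r}=f+d\quad\text{on }[0,L].$$
Since $f_{\xi,r}=f^+$ near $0$, it extends to a closed $C^2$ function. We have $\|f_{\xi,r}\|_\sigma\le C\delta$, so $f_{\xi,r}\in\mathcal U$. By Lemma 5 and (4), $f_{\xi,r}$ is $C\delta$-Lipschitz in $\xi$ and $C\sigma^{-2}$-Lipschitz in $r$, in the norm $\|\cdot\|_\sigma$.

By part 3 of Lemma 2, the map $r\mapsto\mathcal T[f_{\xi,r}]$ sends the ball $\|r\|_\infty\le\sigma^2$ into itself and has Lipschitz constant $O(\sigma)$. Let $r(\xi)$ be its fixed point. Then $r(\xi)$ is $C\sigma^3\delta$-Lipschitz in $\xi$. Write $f_\xi=f_{\xi,r(\xi)}$.

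By (3), $\mathcal E[f_\xi]=0$ on $[\sigma,L]$. Let $\Delta\in\mathbb C^m$ be the initial state of $f^+$ minus that of $f$. On states of size $O(\delta)$, the function $G+f$ has Lipschitz constant $O(\delta^2)$. Hence $|d|+\sigma|d'|+\sigma^2|d''|\le C|\Delta|$ on $[0,\sigma]$, and
$$\mathcal E[f_\xi]=-w(0)\,(\sigma^2d''+d)+O(\delta^2|\Delta|)\qquad\text{on }[0,\sigma]. \tag{10}$$
It remains to find $\xi$ for which $\Delta=0$.

(3) *A nondegenerate pairing.* Let $Z_\xi$ be the differential of $\mathcal Z(0,\cdot)$ at $(A_0,\xi)$. By Lemma 4,
$$\Delta=\delta\,\big(Z_\xi+O(\beta)\big)u,\qquad u=\big(\eta(J_1-J),\ \mu\big)\in\mathbb R^\ell\oplus H_\xi .$$
Let $\omega(z,z')=\operatorname{Im}(\bar z\cdot z')$. We claim that $\omega(Z_\xi\,\cdot,Z_\xi\,\cdot)$ is a nondegenerate pairing between $\mathbb R^\ell\oplus H_\xi$ and $T_\xi\mathcal N$.

Up to the common factor $e^{i\theta}$, the images of $\partial_{A_1},\partial_{A_2},\partial_1,\partial_2$ under $Z_\xi$ are
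$$u_1,\qquad-iu_2,\qquad iA_1u_1+A_2u_2,\qquad A_1u_2+iA_2u_1 .$$
So the $A$-directions pair with the torus directions through the invertible matrix
$$\begin{pmatrix}A_1&A_2\\A_2&A_1\end{pmatrix},$$
or through $A_1$ if $m=1$. All these vectors pair to zero with the out-of-plane directions. On $H_\xi$ the pairing is $A_1A_2\,\omega(\dot n,\dot n')$, which is nondegenerate because $H_\xi$ is a complex subspace. This proves the claim.

By compactness, for small $\beta$ there is a unit vector $\dot\xi\in T_\xi\mathcal N$ such that $\zeta=Z_\xi(0,\dot\xi)$ satisfies
$$|\omega(\Delta,\zeta)|\ge c|\Delta|. \tag{11}$$

(4) *Maximizing the mean squared distance.* Let $\xi$ maximize the continuous function $\Phi(f_\xi)$ over $\mathcal N$. Take $\dot\xi$ as in (11), and a smooth path $\xi(t)$ in $\mathcal N$ with $\xi(0)=\xi$ and initial velocity $\dot\xi$.

The map $\mathcal P_0$ is the identity on $\{0\}\times\mathcal N$. By step (1), the initial states of both $f$ and $f^+$ therefore change along the path by $t\delta(\zeta+O(\beta))+o(t)$. The change in $r(\xi)$ contributes only $O(|t|\sigma\delta)$, which is absorbed in this error. On $[0,\sigma]$, equation (4) differs from the harmonic oscillator by a term with Lipschitz constant $O(\delta^2)$. Hence, uniformly on that interval,
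$$f_{\xi(t)}-f_\xi=t\delta\,\big(g+O(\beta)\big)+o(t),\qquad g(s)=\operatorname{Re}(\zeta e^{is/\sigma}).$$
We have $\sigma^2g''+g=0$ and $d(\sigma)=d'(\sigma)=0$. Integration by parts gives
$$\int_0^\sigma(\sigma^2d''+d)\cdot g\,ds=-\sigma^2\big(d'(0)\cdot g(0)-d(0)\cdot g'(0)\big)=-\sigma\,\omega(\Delta,\zeta).$$
Recall that $\Phi$ is $C^1$ and that $f_\xi$ is Lipschitz in $\xi$. From Lemma 1 and (10),
$$\Phi(f_{\xi(t)})-\Phi(f_\xi)=-t\sigma\delta\,w(0)\big(\omega(\Delta,\zeta)+O(\beta|\Delta|)\big)+o(t).$$
If $\Delta\ne0$, then (11) makes the right side positive for small $t$ of one sign. This contradicts the choice of $\xi$. So $\Delta=0$ and $\mathcal E[f_\xi]=0$, and $\Gamma_{f_\xi}$ is a principal curve.

(5) *Number and shape.* The initial $A$-coordinate of this curve is $A_0+O(\beta\eta)$. By part 1 of Lemma 5, different tuned points give different initial coordinates. A curve determines its initial state, and $\Xi_0$ is at most two-to-one. So we obtain at least $c\eta^{-\ell}$ distinct curves.

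If $\mathcal T=0$, then $f_\xi$ solves a smooth differential equation and is $C^\infty$. This proves part 1.

Along the solution, the state is $\delta e^{i\theta}(A_1u_1-iA_2u_2)+O(\delta^2)$, with $A\in\mathcal A$ and $\theta'=\sigma^{-1}(1+O(\delta^2))$. Hence $\max|f_\xi|\asymp\delta$ and $\int_0^L|P|^2ds\asymp\delta^2$. Part 2 follows from (2). Part 3 follows from $|\gamma_f'|=1+|P|^2/2+O(\sigma\delta+\delta^4)$. $\square$

Taking $\delta$ at the two ends of its range gives the following.

**Corollary 7.** *Assume (A0) and (A1). For every sufficiently small $\sigma$, the following hold for $X=Z+\sigma\varepsilon$.*

1. *There is a principal curve within Hausdorff distance $C\sigma^{3/2}$ of $M$.*
2. *If the noise is bounded, there are at least $c\sigma^{-\ell}$ simple closed $C^\infty$ principal curves with $\mathsf{Haus}(\Gamma,M)\asymp\sigma$ and length at least $L+c$.*
3. *If the noise is Gaussian, there are at least $c(\sigma\log(1/\sigma))^{-\ell}$ simple closed principal curves with $\mathsf{Haus}(\Gamma,M)\asymp\sigma/\sqrt{\log(1/\sigma)}$.*

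For Gaussian noise, Genovese et al. (2014) show that the ridge near $M$ has bias $O(\sigma^2\log(1/\sigma))$. Every curve constructed here is thus much farther from $M$ than the ridge is.

## 6. Conclusion

For noisy observations of a closed curve, principal curves exist at every small noise level, and their number grows at least polynomially as the noise decreases. This requires no symmetry of the hidden curve or of the sampling density. Self-consistency therefore does not identify a curve, even among those that are close to $M$ and isotopic to it. A statement that the bias is $O(\sigma^2)$, or that the length is consistent, needs a further rule for selecting the curve.

Our argument leaves several cases untreated. These include hidden curves with endpoints and anisotropic noise. We also do not know whether the logarithm in the Gaussian count can be removed. Doing so by this method would require amplitudes at which the nonlocal term is no longer negligible.

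## Appendix

Here we prove Lemma 2. Let $\chi$ be the cutoff from Section 5. We compare $\mathcal E$ with the local quantity
$$F(\sigma,s,f,P,Q)=\frac1\sigma\int_{\mathbb R^m}\nu\,\mathcal J\,\chi(|\nu|/r_0)\,p_\sigma(x(s,\nu))\,d\nu .$$

*Smoothness.* Put $\nu=\sigma\tau$. Differentiating $\gamma_f'=\rho T+eP$ gives
$$\rho\mathcal J=\rho^2+|P|^2-\tau\cdot Q-\sigma\rho\,\kappa\cdot\tau-\frac\sigma\rho(P\cdot\tau)(\sigma\kappa'\cdot f+2\kappa\cdot P). \tag{12}$$
Choose a smooth function $\chi_1$, supported in $(-2L/3,2L/3)$, whose translates by multiples of $L$ sum to one. It equals $1$ near $0$. Writing the hidden point as $\gamma_0(s+\sigma\tau_0)$, we get
$$F=\iint\tau\,\mathcal J\,\phi(\Upsilon)\,w(s+\sigma\tau_0)\,\chi(\sigma|\tau|/r_0)\,\chi_1(\sigma\tau_0)\,d\tau_0\,d\tau, \tag{13}$$
where
$$\Upsilon=e(f+\tau)-\frac{P\cdot\tau}\rho T-\tau_0\int_0^1T(s+a\sigma\tau_0)\,da .$$
The integrand is smooth in $(\sigma,s,f,P)$ up to $\sigma=0$. Since $M$ is embedded, $|\gamma_0(s+u)-\gamma_0(s)|\ge c|u|$ for $|u|\le2L/3$. Together with (1), this gives
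$$|\Upsilon|\ge c(|\tau|+|\tau_0|)-C$$
on the support of the integrand, provided that $|f|$ and $|P|$ are small. Each derivative of the integrand is bounded by a polynomial in $(\tau,\tau_0)$ times derivatives of $\phi$ at $\Upsilon$. As $\phi$ is a Schwartz function, $F$ is $C^\infty$ up to $\sigma=0$. By (12), it is affine in $Q$.

*Expansion.* The cutoffs are constant near zero, so they do not affect the Taylor coefficients at $\sigma=0$. Let $\phi_\perp$ be the $m$-dimensional marginal of $\phi$, and let $\mathcal J_0=1+|P|^2-\tau\cdot Q$. At $\sigma=0$,
$$F=w\int\tau\,\mathcal J_0\,\phi_\perp(f+\tau)\,d\tau=-w\big[(1+|P|^2)f+(I+ff^T)Q\big].$$
The last term of $\Upsilon$ is $-\tau_0T-\sigma\tau_0^2e\kappa/2+O(\sigma^2)$. So the coefficient of $\sigma$ in $F/w$ has the form
$$\frac{w'}wF_1(f,P,Q)+F_2(f,P,Q)\kappa .$$
Since $\phi$ is spherically symmetric, $F_1$ and $F_2$ do not depend on $s$, and both terms commute with orthogonal maps. Integrating over $\tau_0$ gives
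$$F_1=-\int\tau\,\mathcal J_0\,(P\cdot\tau)\,\phi_\perp(f+\tau)\,d\tau,$$
whose linear part is $-P$. Also,
$$F_2(0,0,0)\kappa=-\int\tau(\kappa\cdot\tau)\phi_\perp(\tau)\,d\tau-\frac12\iint\tau\,\tau_0^2\;\kappa\cdot\nabla_\tau\phi(\tau_0,\tau)\,d\tau_0\,d\tau=-\kappa+\frac\kappa2 .$$
Set $\Sigma=-\partial_QF$, and let $G$ be the value of $Q$ at which $F=0$. Then $F=-\Sigma(Q-G)$. The relation between $s$ and $s+L$ follows from $e(s+L)R=e(s)$. This proves parts 1 and 2.

*The fibers.* We describe $V_s$ using circles that are tangent to the curve at one point and pass through another, as in Gonzalez and Maddocks (1999). For a unit vector $\nu$ and $\varrho\ge0$, we have $\varrho\nu\in V_s$ if and only if
$$2\varrho\,t_s(\nu)\cdot\big(\gamma_f(s+u)-\gamma_f(s)\big)\le|\gamma_f(s+u)-\gamma_f(s)|^2\qquad\text{for all }|u|\le L/2 .$$
By Taylor's formula, this says that $\varrho\,h_f(s,\nu)\le1$, where
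$$h_f(s,\nu)=\max_{|u|\le L/2}\left[\frac{2\int_0^1(1-a)\,t_s(\nu)\cdot\gamma_f''(s+au)\,da}{\big|\int_0^1\gamma_f'(s+au)\,da\big|^2}\right]_+ .$$
The denominator is bounded below, because this is true for $\gamma_0$ and $\gamma_f'-\gamma_0'$ is small. Hence $h_f$ is continuous, and
$$h_f\le C(1+\|f\|_\sigma/\sigma),\qquad|h_f-h_{\tilde f}|\le C\sigma^{-1}\|f-\tilde f\|_\sigma. \tag{14}$$
For small $c_1$ it follows that the ball $|\nu|\le6\sigma K$ lies in $V_s$. We also have $\chi(|\nu|/r_0)=1$ on this ball.

*The nonlocal term.* Write $p_\sigma=p_{\rm in}+p_{\rm out}$, where $p_{\rm in}=p_\sigma\,\chi(d(\cdot,M)/(\sigma K))$. Suppose that $x(s,\nu)$ lies in the support of $p_{\rm in}$, so that $d(x,M)\le2\sigma K$. If $\nu\in V_s$, then
$$|\nu|\le|t_s(\nu)|=d(x,\Gamma_f)\le3\sigma K .$$
If $|\nu|\le2r_0$, then (1) gives $d(x,M)\ge|\nu|/2-\sigma$, so $|\nu|\le6\sigma K$. Thus $p_{\rm in}$ makes the same contribution to $\mathcal E$ and to $F$, and
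$$\mathcal E-F=\frac1\sigma\int_{V_s}\nu\,\mathcal J\,(p_{\rm out}+p-p_\sigma)\,d\nu-\frac1\sigma\int\nu\,\mathcal J\,\chi(|\nu|/r_0)\,p_{\rm out}\,d\nu. \tag{15}$$
Define $\mathcal T=\Sigma^{-1}(\mathcal E-F)$. This gives (3). If the noise is bounded and $p=p_\sigma$, then (15) vanishes, which proves part 4.

In general, let $\tilde p$ be either $p_{\rm out}$ or $p-p_\sigma$. By (A2) and (A3),
$$|\tilde p|+\sigma|\nabla\tilde p|\le C\sigma^6(1+|x|)^{-D-4}.$$
In polar coordinates, the contribution of $\tilde p$ to the first term of (15) is
$$\int_{|\nu|=1}\int_0^{1/h_f}I_f(\varrho,\nu)\,d\varrho\,d\nu,\qquad I_f=\sigma^{-1}\varrho^m\,\nu\,\mathcal J\,\tilde p\big(x(s,\varrho\nu)\big).$$
By (12), both $\mathcal J$ and its Lipschitz constant in $f$ are at most $C(1+\varrho)/\sigma$. The point $x(s,\varrho\nu)$ is $C(1+\varrho)$-Lipschitz in $f$, and its norm is at least $\varrho-C$. Therefore
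$$|I_f|\le C\sigma^4(1+\varrho)^{-4},\qquad|I_f-I_{\tilde f}|\le C\sigma^3(1+\varrho)^{-3}\|f-\tilde f\|_\sigma .$$
As a function of $h\in[0,\infty)$, the integral $\int_0^{1/h}I_f\,d\varrho$ has Lipschitz constant at most $\sup_\varrho\varrho^2|I_f|\le C\sigma^4$. With (14), this shows that the first term of (15) is continuous in $s$, is $O(\sigma^3)$, and is $C\sigma^3$-Lipschitz in $f$.

The second term of (15) obeys the same bounds, since its integrand does and its domain is fixed. Both terms are closed functions of $s$. Multiplication by $\Sigma^{-1}$ preserves all these properties. This proves part 3. $\square$
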